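\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[The weighted fractional $p$-Laplacian with integrable datum]
{A short proof of existence for the weighted fractional $p$-Laplacian
with integrable datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note concerns the problem
\[
(-\Delta)^s_{p,\beta}u=f\ \text{ in }\Om,\qquad u=0\ \text{ in }\R^N\setminus\Om,
\]
where $\Om$ is bounded, $f\in L^1(\Om)$, and $(-\Delta)^s_{p,\beta}$ is the
fractional $p$-Laplacian with weight $|x|^{-\beta}|y|^{-\beta}$. We give a short,
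self-contained proof of the existence and regularity theorem of Abdellaoui, Attar
and Bentifour. It uses one test function, the truncated difference of two
solutions, and needs no Sobolev inequality and no compact embedding. The same
estimate gives their theorem on entropy solutions, with no sign condition on $f$.
\end{abstract}
\maketitle

\section{Introduction and motivations}

Let $\Om\subset\R^N$ be a bounded open set and let $f\in L^1(\Om)$. We study
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
(-\Delta)^s_{p,\beta}u&=&f&\text{in }\Om,\\
u&=&0&\text{in }\R^N\setminus\Om,
\end{array}\right.
\end{equation}
where
\[
(-\Delta)^s_{p,\beta}u(x)=\mathrm{P.V.}\int_{\R^N}
\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+ps}}\,\frac{dy}{|x|^\beta|y|^\beta}.
\]
Throughout, $0<s<1<p$, $ps<N$ and $0\le\beta<N/2$. Weights of this form come
from the remainder term in the fractional Hardy inequality \cite{FS} and from
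fractional Caffarelli--Kohn--Nirenberg inequalities \cite{AB}.

For the local $p$-Laplacian, weak solutions with integrable data were constructed
by Boccardo and Gallou\"et \cite{BG}, and entropy solutions were introduced by
B\'enilan et al.\ \cite{B6}. For the fractional Laplacian see \cite{AlAB,KPU}.
Kuusi, Mingione and Sire \cite{KMS} treated nonlinear equations with measure data
and $\beta=0$. In the unweighted setting see also Gkikas \cite{G}, who obtains
Marcinkiewicz estimates through the fractional Sobolev inequality.

The weighted problem was solved by Abdellaoui, Attar and Bentifour \cite{AAB}, for
$p<N$, $\beta<(N-ps)/2$ and smooth domains containing the origin. Their proof
combines the weighted Sobolev inequality of \cite{AB}, a second family of test
functions of power type, algebraic inequalities adapted to that family, and an
analysis of the kernel in spherical coordinates. The later paper \cite{PCT}
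follows the same scheme. Our purpose is a simpler proof of their main result,
\cite[Theorem 1.1]{AAB}, which is contained in the next statement. We write
$T_k(t)=\max\{-k,\min\{t,k\}\}$ and
\[
p_1=\frac{N(p-1)}{N-ps},\qquad p_2=\frac{N(p-1)}{N-s}<\min\{p,p_1\}.
\]

\begin{Theorem}\label{main}
For every $f\in L^1(\Om)$, problem \eqref{P} has a weak solution $u$ such that
$T_k(u)\in W^{s,p}_{\beta,0}(\Om)$ for all $k>0$ and, for all $0<q<p_2$ and $s_1<s$,
\begin{equation}\label{est}
\int_\Om\int_\Om\frac{|u(x)-u(y)|^q}{|x-y|^{N+qs_1}}\,\frac{dx\,dy}{|x|^\beta|y|^\beta}
\le C\|f\|_{L^1(\Om)}^{q/(p-1)},
\end{equation}
with $C=C(N,p,s,\beta,q,s_1,\Om)$. If $p>2-s/N$, then
$u\in W^{s_1,q}_{\beta,0}(\Om)$ for all $1\le q<p_2$ and $s_1<s$.
\end{Theorem}

The method also gives \cite[Theorem 1.2]{AAB}, where $f$ was assumed nonnegative.

\begin{Theorem}\label{entropy}
For every $f\in L^1(\Om)$, the solution $u$ constructed in Theorem \ref{main} is
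the unique entropy solution of \eqref{P}. If $f_n\in L^\infty(\Om)$ converge to $f$
in $L^1(\Om)$ and $u_n$ is the energy solution with datum $f_n$, then
$T_k(u_n)\to T_k(u)$ strongly in $W^{s,p}_{\beta,0}(\Om)$ for all $k>0$. If
$f\gneq0$, then $u>0$ a.e.\ in $\Om$.
\end{Theorem}

We subtract the equations of two solutions $u,v$ and test with $T_k(u-v)$. The
resulting integrand is nonnegative, so we may keep only the pairs $(x,y)$ that
suit us. Three choices suffice.
\begin{enumerate}
\item The pairs in $\Om\times(\R^N\setminus\Om)$ show that $f\mapsto|u|^{p-2}u$ is
Lipschitz in $L^1$. Hence the approximations form a Cauchy sequence and no
compactness is needed. Uniqueness follows from the same estimate, with none of the
case analysis of \cite{AAB}.
\item For $v=0$, the pairs with $|u(x)|>2k$ and $|u(y)|\le k$ bound the measure of
the level sets of $u$.
\item For $v=0$, the pairs with $|u(x)|,|u(y)|\le k$ then bound the difference
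quotient of $u$. We state this bound for a finite measure that includes the
exterior pairs, so that the limit in the equation is taken in one step.
\end{enumerate}

Each step has a precedent. Step (1) is the $L^1$ contraction argument of Brezis and
Strauss \cite{BS}. It appears for nonlocal operators in \cite{AlAB}, where it is
driven by an absorption term, and in \cite{TZZ}, where it is driven by the time
derivative. The point here is that the exterior condition already supplies an
absorption term; we are not aware of an earlier use of it for this purpose. Step (2)
rests on a weighted version of an estimate of Savin and Valdinoci (see \cite{SV} and
\cite[Lemma 6.1]{DPV}). Step (3) adapts the gradient estimate of \cite{B6}. Everything
is proved below from standard measure theory and functional analysis.

Section \ref{s2} fixes the notation and proves two estimates on the kernel. In
Section \ref{s3} we prove Theorem \ref{main} and then Theorem \ref{entropy}.

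\section{Functional setting and main tools}\label{s2}

Functions on $\Om$ are extended by zero. We write $E^c=\R^N\setminus E$, we fix $R$
with $\Om\subset B_R=B_R(0)$, and $\|\cdot\|_1$ is the norm of $L^1(\Om,dx)$. Set
\[
d\mu=\frac{dx}{|x|^{2\beta}},\qquad
d\nu=\frac{dx\,dy}{|x-y|^{N+ps}|x|^\beta|y|^\beta},\qquad
D_\Om=\R^{2N}\setminus(\Om^c\times\Om^c),
\]
\[
\Phi(t)=|t|^{p-2}t,\qquad \delta v(x,y)=v(x)-v(y),\qquad
\nabla_s v(x,y)=\frac{\delta v(x,y)}{|x-y|^s}.
\]
Note that $\mu(\Om)<\infty$. Separating the exterior pairs, the form associated with
\eqref{P} is
\begin{equation}\label{split}
\cE(u,\psi):=\frac12\iint_{D_\Om}\Phi(\delta u)\,\delta\psi\,d\nu
=\frac12\iint_{\Om\times\Om}\Phi(\delta u)\,\delta\psi\,d\nu
+\int_\Om\kappa\,\Phi(u)\psi\,dx,
\end{equation}
where, for $x\in\Om$,
\[
\kappa(x)=\frac1{|x|^\beta}\int_{\Om^c}\frac{dy}{|x-y|^{N+ps}|y|^\beta}
\ge\frac1{R^\beta}\int_{|y|>R}\frac{dy}{(2|y|)^{N+ps}|y|^\beta}=:\kappa_0>0.
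\]
For every nondecreasing function $F$ we have
\begin{equation}\label{sign}
\big(\Phi(\delta u)-\Phi(\delta v)\big)\,\delta\big(F(u-v)\big)\ge0,
\end{equation}
since each factor is zero or has the sign of $\delta u-\delta v$.

For $\eps>0$, let $\omega_\eps(x,y)=\min\{|x-y|^\eps,|x-y|^{-\eps}\}\le1$ and
\[
d\lambda_\eps=\omega_\eps\,|x-y|^{ps}\,d\nu
=\frac{\omega_\eps(x,y)\,dx\,dy}{|x-y|^N|x|^\beta|y|^\beta}.
\]

\begin{Lemma}\label{marginal}
For measurable $E\subset\R^N$ we have
$\lambda_\eps(E\times\R^N)=\lambda_\eps(\R^N\times E)\le C\mu(E)$, with
$C=C(N,\beta,\eps)$. In particular $\lambda_\eps(D_\Om)<\infty$.
\end{Lemma}

\begin{proof}
It suffices to show that
$\int_{\R^N}\omega_\eps|x-y|^{-N}|y|^{-\beta}dy\le C|x|^{-\beta}$. Where
$|y|\ge|x|/2$, use $|y|^{-\beta}\le2^\beta|x|^{-\beta}$ and the integrability of
$\omega_\eps|x-y|^{-N}$ in $y$. Where $|y|<|x|/2$, use
$\omega_\eps|x-y|^{-N}\le2^N|x|^{-N}$ and integrate $|y|^{-\beta}$.
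\end{proof}

If $\phi\in C_0^\infty(\Om)$ and $\eps=\min\{s,1-s\}$, then
$|\nabla_s\phi|\le C_\phi\,\omega_\eps$, because $\phi$ is bounded and Lipschitz. For
this $\eps$,
\begin{equation}\label{pair}
\cE(u,\phi)=\frac12\iint_{D_\Om}\Phi(\nabla_su)\,\frac{\nabla_s\phi}{\omega_\eps}\,d\lambda_\eps,
\qquad\text{with }\frac{\nabla_s\phi}{\omega_\eps}\text{ bounded}.
\end{equation}
Taking $u=\phi$ shows that $\delta\phi\in L^p(D_\Om,\nu)$.

\begin{Lemma}\label{sets}
Let $K\ge1$, and let $A,E\subset\Om$ be measurable with $\mu(E)\le K\mu(A)$. Then
\[
\nu(A\times E^c)\ge c\,\mu(A)^{1-ps/N},\qquad c=c(N,p,s,\beta,R,K)>0.
\]
\end{Lemma}

\begin{proof}
Assume that $m=\mu(A)>0$. Remove from $A$ the ball centred at $0$ of $\mu$-measure
$m/2$. The remaining set $A'$ has $\mu(A')\ge m/2$, and
$m\le2\mu(B_{|x|})=C|x|^{N-2\beta}$ for $x\in A'$. Fix $x\in A'$ and put
\[
r=\Lambda\,(m|x|^{2\beta})^{1/N},
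\]
with $\Lambda\ge1$ to be chosen. Then $r\le C\Lambda|x|$, so $|y|\le C_1\Lambda|x|$ for
$y\in B_r(x)$, where $C_1=C_1(N,\beta)$. Consequently
\[
|E\cap B_r(x)|\le(C_1\Lambda|x|)^{2\beta}\mu(E)\le KC_1^{2\beta}\Lambda^{2\beta-N}r^N.
\]
Since $2\beta<N$, we can fix $\Lambda=\Lambda(N,\beta,K)$ so that the right side is at
most $\frac12|B_r|$. At least half of $B_r(x)$ then lies in $E^c$, and therefore
\[
\int_{E^c}\frac{dy}{|x-y|^{N+ps}|y|^\beta}\ge\frac{c}{r^{ps}|x|^\beta}
\ge\frac{c'}{m^{ps/N}|x|^\beta},
\]
where the last step uses $|x|\le R$. Multiply by $|x|^{-\beta}$ and integrate over $A'$.
\end{proof}

As in \cite{AAB}, $W^{s_1,q}_{\beta,0}(\Om)$ is the closure of $C_0^\infty(\Om)$ for the
norm
\[
\|v\|_{L^q(\Om,\mu)}+\Big(\int_\Om\int_\Om\frac{|\delta v|^q}{|x-y|^{N+qs_1}}\,
\frac{dx\,dy}{|x|^\beta|y|^\beta}\Big)^{1/q}.
\]
We abbreviate $W=W^{s,p}_{\beta,0}(\Om)$. We denote by $X\subset W$ the closure of
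$C_0^\infty(\Om)$ for the stronger norm
$\|v\|_{L^p(\Om,\mu)}+\|\delta v\|_{L^p(D_\Om,\nu)}$. Two standard facts will be used.
\begin{enumerate}
\item[(F1)] A bounded sequence in $L^r$, $1<r<\infty$, that converges a.e.\ converges
weakly to the same limit. The map $v\mapsto(v,\delta v)$ identifies $X$ and $W$ with
closed subspaces of products of $L^p$ spaces. So they are reflexive, and the same
statement holds in each of them; in particular the limit belongs to the space.
\item[(F2)] If $v$ is in $X$ (or $W$) and $F$ is Lipschitz with $F(0)=0$, then $F(v)$
is in the same space. Indeed, take $v_j\in C_0^\infty(\Om)$ converging to $v$ in norm
and a.e., let $F_j$ be mollifications of $F$ shifted so that $F_j(0)=0$, and apply (F1)
to $F_j(v_j)$. With $F=T_M$, this also shows that a bounded $v$ is the weak and a.e.\
limit of uniformly bounded functions in $C_0^\infty(\Om)$.
\end{enumerate}

The notions of solution are those of \cite{AAB}.

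\begin{Definition}\label{def}
Let $u:\Om\to\R$ be measurable. It is a \emph{weak solution} of \eqref{P} if
$\cE(u,\phi)=\int_\Om f\phi\,dx$ for all $\phi\in C_0^\infty(\Om)$. It is an
\emph{entropy solution} if $T_k(u)\in W$ for all $k>0$,
\begin{equation}\label{ent}
\cE\big(u,T_k(u-\varphi)\big)\le\int_\Om f\,T_k(u-\varphi)\,dx
\qquad\text{for all }k>0,\ \varphi\in W\cap L^\infty(\Om),
\end{equation}
and
\begin{equation}\label{tail}
\iint_{R_h}|\delta u|^{p-1}d\nu\to0\qquad\text{as }h\to\infty.
\end{equation}
Here $R_h$ is the set of pairs with $\max\{|u(x)|,|u(y)|\}\ge h+1$ for which either
$\min\{|u(x)|,|u(y)|\}\le h$ or $u(x)u(y)<0$.
\end{Definition}

\section{Existence results: proofs of Theorems \ref{main} and \ref{entropy}}\label{s3}

Given $g\in L^\infty(\Om)$, an \emph{energy solution} with datum $g$ is a function
$u\in X$ such that $\cE(u,\psi)=\int_\Om g\psi\,dx$ for all $\psi\in X$. It is a
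minimizer over $X$ of the convex continuous functional
\[
J(v)=\frac1{2p}\iint_{\Om\times\Om}|\delta v|^pd\nu
+\int_\Om\Big(\frac\kappa p|v|^p-gv\Big)dx.
\]
A bounded minimizer exists. Indeed, if $\kappa_0M^{p-1}\ge\|g\|_\infty$, then
$\kappa\Phi(t)-g$ has the sign of $t$ for $|t|>M$, so $J(T_M(v))\le J(v)$. Hence there
is a minimizing sequence with $|v_j|\le M$. It is bounded in $X$, and a weak limit
point is a minimizer with $|u|\le M$.

The next lemma is the only place where we use the equation to obtain estimates for
Theorem \ref{main}. It also shows that the energy solution is unique.

\begin{Lemma}\label{key}
Let $u,v$ be energy solutions with data $g,\tilde g$. Then
\begin{gather}
\int_\Om\kappa\,|\Phi(u)-\Phi(v)|\,dx\le\|g-\tilde g\|_1,\label{contr}\\
\iint_{D_\Om}|\delta T_k(u)|^pd\nu\le2k\|g\|_1\qquad\text{for all }k>0.\label{trunc}
\end{gather}
\end{Lemma}

\begin{proof}
Test both equations with $T_k(u-v)$ and subtract:
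\begin{equation}\label{basic}
\frac12\iint_{D_\Om}\big(\Phi(\delta u)-\Phi(\delta v)\big)\,\delta T_k(u-v)\,d\nu
\le k\|g-\tilde g\|_1.
\end{equation}
By \eqref{sign} we may discard the pairs in $\Om\times\Om$. What remains is
\[
\int_\Om\kappa\,|\Phi(u)-\Phi(v)|\,\frac{T_k(|u-v|)}k\,dx\le\|g-\tilde g\|_1,
\]
and $k\downarrow0$ gives \eqref{contr}. For \eqref{trunc}, take $v=0$ and $\tilde g=0$
in \eqref{basic}, and use $\Phi(\delta u)\,\delta T_k(u)\ge|\delta T_k(u)|^p$.
\end{proof}

We now draw the consequences of \eqref{trunc}.

\begin{Lemma}\label{apriori}
Let $u:\Om\to\R$ be measurable, with $\iint_{D_\Om}|\delta T_k(u)|^pd\nu\le Lk$ for all
$k>0$. Then
\[
\mu\{|u|>k\}\le CL^{p_1/(p-1)}k^{-p_1},\qquad
\iint_{D_\Om}|\nabla_su|^q\,d\lambda_\eps\le C_{q,\eps}\,L^{q/(p-1)}
\]
for all $k>0$, $\eps>0$ and $0<q<p_2$. The constants do not depend on $u$ or $L$.
\end{Lemma}

\begin{proof}
Dividing $u$ by $L^{1/(p-1)}$, we may assume that $L=1$. Put
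\[
b(k)=k^{p_1}\mu\{|u|>k\},\qquad A=\{|u|>2k\},\qquad E=\{|u|>k\}.
\]
On $A\times E^c$ we have $|\delta T_{2k}(u)|\ge k$, so $\nu(A\times E^c)\le2k^{1-p}$. If
$b(2k)>b(k)$, then $\mu(E)\le2^{p_1}\mu(A)$, and Lemma \ref{sets} gives
$\mu(A)^{1-ps/N}\le Ck^{1-p}$, that is, $b(2k)\le C$. Thus in all cases
\[
b(2k)\le\max\{b(k),C\}.
\]
By iteration $b(k)\le\max\{b(2^{-j}k),C\}$. Since
$b(2^{-j}k)\le(2^{-j}k)^{p_1}\mu(\Om)\to0$, the first estimate follows.

If $|\nabla_su|>t$ at $(x,y)$, then $|u(x)|>k$, or $|u(y)|>k$, or
$|\nabla_sT_k(u)|>t$. Moreover
$|\nabla_sT_k(u)|^pd\lambda_\eps\le|\delta T_k(u)|^pd\nu$. Lemma \ref{marginal} and
Chebyshev's inequality therefore give
\[
\lambda_\eps\{|\nabla_su|>t\}\le C\mu\{|u|>k\}+kt^{-p}\le Ck^{-p_1}+kt^{-p}.
\]
For $k=t^{(N-ps)/(N-s)}$ the right side is $Ct^{-p_2}$. As $\lambda_\eps(D_\Om)<\infty$,
the second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
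Let $f_n\in L^\infty(\Om)$ converge to $f$ in $L^1(\Om)$, and let $u_n$ be the energy
solution with datum $f_n$. By \eqref{contr}, $\kappa\Phi(u_n)$ is a Cauchy sequence in
$L^1(\Om)$. Since $\kappa>0$ and $\Phi$ is a homeomorphism of $\R$, there is a
measurable $u$ such that
\begin{equation}\label{conv}
\kappa\Phi(u_n)\to\kappa\Phi(u)\ \text{ in }L^1(\Om),
\qquad u_n\to u\ \text{ a.e.\ along a subsequence}.
\end{equation}
We work with this subsequence. By \eqref{trunc} and (F1), $T_k(u)\in X\subset W$. By
Fatou's lemma, $u$ satisfies \eqref{trunc} with $g=f$. Hence Lemma \ref{apriori}
applies to $u$ with $L=2\|f\|_1$, and to every $u_n$ with $L=2\sup_n\|f_n\|_1$.

\emph{The equation.} Take $\eps=\min\{s,1-s\}$ and $1<r<N/(N-s)$. The sequence
$\Phi(\nabla_su_n)$ is bounded in $L^r(D_\Om,\lambda_\eps)$, so by (F1) it converges
weakly to $\Phi(\nabla_su)$. For $\phi\in C_0^\infty(\Om)$, formula \eqref{pair} gives
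\[
\cE(u,\phi)=\lim_n\cE(u_n,\phi)=\lim_n\int_\Om f_n\phi\,dx=\int_\Om f\phi\,dx,
\]
and the integral defining $\cE(u,\phi)$ converges absolutely.

\emph{The regularity.} Take $\eps=q(s-s_1)$. On $\Om\times\Om$ we have
$|x-y|^\eps\le C\omega_\eps$, so every measurable $v$ satisfies
\begin{equation}\label{emb}
\int_\Om\int_\Om\frac{|\delta v|^q}{|x-y|^{N+qs_1}}\,\frac{dx\,dy}{|x|^\beta|y|^\beta}
\le C\iint_{\Om\times\Om}|\nabla_sv|^q\,d\lambda_\eps.
\end{equation}
With $v=u$, this and Lemma \ref{apriori} prove \eqref{est}.

Finally let $1\le q<p_2$; such $q$ exist exactly when $p>2-s/N$. Since $q<p$ and the
measures $\mu$ and $\lambda_\eps$ are finite on $\Om$ and $\Om\times\Om$, H\"older's
inequality and \eqref{emb} give $W\subset W^{s_1,q}_{\beta,0}(\Om)$. So this space
contains every $T_k(u)$. Since $q<p_1$, we have $u\in L^q(\Om,\mu)$. Also
$|u-T_k(u)|\le|u|$ and $|\delta(u-T_k(u))|\le|\delta u|$. By \eqref{est} and dominated
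convergence, $T_k(u)\to u$ in the norm of $W^{s_1,q}_{\beta,0}(\Om)$, so $u$ belongs to
this space.
\end{proof}

\subsection{Existence and uniqueness of the entropy solution}

We keep $f_n$, $u_n$ and $u$ as above. By \eqref{contr} with $v=0$, we have
$\kappa\Phi(u_n)\in L^1(\Om)$. Hence \eqref{split} and the approximation in (F2) show that
\begin{equation}\label{test}
\cE(u_n,\psi)=\int_\Om f_n\psi\,dx\qquad\text{for all }\psi\in W\cap L^\infty(\Om).
\end{equation}
We also note that, for bounded $\varphi$ and any $v$,
\begin{equation}\label{TT}
T_k(v-\varphi)=T_k\big(T_{k+\|\varphi\|_\infty}(v)-\varphi\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{entropy}]
\emph{Existence.} Let $\varphi\in W\cap L^\infty(\Om)$ and $\psi_n=T_k(u_n-\varphi)$. By
\eqref{TT} and \eqref{trunc}, $\psi_n$ is bounded in $W$. So it converges to
$T_k(u-\varphi)$ weakly in $W$ and a.e. We write \eqref{test} as
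\begin{multline*}
\frac12\iint_{\Om\times\Om}\big(\Phi(\delta u_n)-\Phi(\delta\varphi)\big)\,\delta\psi_n\,d\nu\\
=\int_\Om\big(f_n-\kappa\Phi(u_n)\big)\psi_n\,dx
-\frac12\iint_{\Om\times\Om}\Phi(\delta\varphi)\,\delta\psi_n\,d\nu.
\end{multline*}
The right side passes to the limit by \eqref{conv} and weak convergence. On the left,
Fatou's lemma applies by \eqref{sign}. This gives \eqref{ent}, with an absolutely
convergent integral.

Now take $k=1$ and $\varphi=T_h(u)$ in \eqref{ent}. The integrand
$\Phi(\delta u)\,\delta T_1(u-T_h(u))$ is nonnegative, and it is at least
$|\delta u|^{p-1}$ on $R_h$. So the integral in \eqref{tail} is at most
$2\int_{\{|u|>h\}}|f|\,dx$, which tends to $0$.

\emph{Uniqueness.} Let $v$ be an entropy solution. Use $\varphi=u_n$ in \eqref{ent} for
$v$, and subtract \eqref{test} with $\psi=T_k(v-u_n)$, which is admissible by \eqref{TT}.
The result is \eqref{basic} for the pair $v,u_n$. As in Lemma \ref{key}, we obtain
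\[
\int_\Om\kappa\,|\Phi(v)-\Phi(u_n)|\,dx\le\|f-f_n\|_1\to0.
\]
Hence $v=u$.

\emph{Strong convergence.} The nonnegative functions
$e_n=\Phi(\delta u_n)\,\delta T_k(u_n)$ converge a.e.\ to
$e=\Phi(\delta u)\,\delta T_k(u)$. By the equation and Fatou's lemma,
\[
\iint_{D_\Om}e\,d\nu\le\lim_n\iint_{D_\Om}e_n\,d\nu=2\int_\Om fT_k(u)\,dx.
\]
To see that equality holds, we use a variant of the test function of Leone and Porretta
\cite{LP}. For $h\ge k$ and $\varphi=T_h(u)+T_k(u)$,
\[
T_k(u-\varphi)=-T_k(u)+T_{2k}(u-T_h(u)).
\]
The last term is a nondecreasing function of $u$, so its contribution to the left side
of \eqref{ent} is nonnegative. Therefore
\[
-\frac12\iint_{D_\Om}e\,d\nu\le-\int_\Om fT_k(u)\,dx+2k\int_{\{|u|>h\}}|f|\,dx,
\]
and $h\to\infty$ gives the equality. By Scheff\'e's lemma, $e_n\to e$ in $L^1(\nu)$. Since
\[
|\delta T_k(u_n)-\delta T_k(u)|^p\le2^p(e_n+e),
\]
the generalized dominated convergence theorem gives $T_k(u_n)\to T_k(u)$ in $X$, hence in
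$W$. The argument applies to every a.e.\ convergent subsequence, so the whole sequence
converges.

\emph{Positivity.} Let $f\gneq0$. Take $f_n=T_n(f)$, with $f_0=u_0=0$. Subtract
consecutive equations, test with $(u_n-u_{n+1})^+$ and keep the exterior pairs. This
gives $u_n\le u_{n+1}$. So $u\ge w:=u_1\ge0$, and $w\not\equiv0$ because
$f_1\not\equiv0$.

Let $Z=\{x\in\R^N:w(x)=0\}$ and $0\le\phi\in C_0^\infty(\Om)$. The functions
$\psi_j=(\phi-jw)^+\in X$ converge pointwise to $\phi\chi_Z$. We have
$\delta\psi_j=\theta\,(\delta\phi-j\,\delta w)$ with $0\le\theta\le1$, so
\[
\Phi(\delta w)\,\delta\psi_j\le|\delta w|^{p-1}|\delta\phi|\in L^1(\nu).
\]
Since $\cE(w,\psi_j)=\int_\Om f_1\psi_j\,dx\ge0$, Fatou's lemma yields
\[
0\le\cE(w,\phi\chi_Z)=-\iint_{Z\times Z^c}\phi(x)\,w(y)^{p-1}\,d\nu.
\]
As $|Z^c|>0$, we get $\phi=0$ a.e.\ on $Z$. Since $\phi$ is arbitrary, $|Z\cap\Om|=0$.
\end{proof}

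\begin{Remarks}
(1) Both theorems remain true if $W$ is replaced by $X$ in their statements and in
Definition \ref{def}. We proved membership and convergence in $X$, and the uniqueness
proof uses only $\varphi=u_n\in X$.

(2) The Cauchy argument needs $f_n\to f$ in $L^1(\Om)$. It does not by itself cover
singular measures, which are treated in \cite{KMS} for $\beta=0$ and mentioned in a remark
in \cite{AAB}.
\end{Remarks}

\begin{thebibliography}{99}

\bibitem{AAB} B. Abdellaoui, A. Attar, R. Bentifour, \emph{On the fractional
$p$-Laplacian equations with weight and general datum}, arXiv:1601.00606.

\bibitem{AB} B. Abdellaoui, R. Bentifour, \emph{Caffarelli--Kohn--Nirenberg type
inequalities of fractional order with applications}, J. Funct. Anal. 272 (2017),
3998--4029.

\bibitem{AlAB} N. Alibaud, B. Andreianov, M. Bendahmane, \emph{Renormalized solutions of
the fractional Laplace equation}, C. R. Math. Acad. Sci. Paris 348 (2010), 759--762.

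\bibitem{B6} Ph. B\'enilan, L. Boccardo, T. Gallou\"et, R. Gariepy, M. Pierre,
J. L. V\'azquez, \emph{An $L^1$-theory of existence and uniqueness of solutions of
nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 22 (1995),
241--273.

\bibitem{BG} L. Boccardo, T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations
involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

\bibitem{BS} H. Brezis, W. A. Strauss, \emph{Semi-linear second-order elliptic equations in
$L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's guide to the
fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Non-linear ground state representations and
sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{G} K. T. Gkikas, \emph{Nonlinear nonlocal equations involving subcritical or power
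nonlinearities and measure data}, arXiv:2307.07769.

\bibitem{KPU} K. H. Karlsen, F. Petitta, S. Ulusoy, \emph{A duality approach to the
fractional Laplacian with measure data}, Publ. Mat. 55 (2011), 151--161.

\bibitem{KMS} T. Kuusi, G. Mingione, Y. Sire, \emph{Nonlocal equations with measure data},
Comm. Math. Phys. 337 (2015), 1317--1368.

\bibitem{LP} C. Leone, A. Porretta, \emph{Entropy solutions for nonlinear elliptic equations
in $L^1$}, Nonlinear Anal. 32 (1998), 325--334.

\bibitem{PCT} A. Panda, D. Choudhuri, L. S. Tavares, \emph{A weighted fractional problem
involving a singular nonlinearity and an $L^1$ datum}, arXiv:2004.03836.

\bibitem{SV} O. Savin, E. Valdinoci, \emph{Density estimates for a nonlocal variational
model via the Sobolev inequality}, arXiv:1103.6205.

\bibitem{TZZ} K. Teng, C. Zhang, S. Zhou, \emph{Renormalized and entropy solutions for the
fractional $p$-Laplacian parabolic equation with $L^1$ data}, arXiv:1708.04744.

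\end{thebibliography}
\end{document}
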